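\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\bS}{\overline S}
\newcommand{\hG}{\widehat G}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\sms}{\mathrm{ss}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Spectral stabilization for real groups]{A short proof of the spectral stabilization of the local trace formula for real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mok and Peng expressed the spectral side of the stable local trace formula of a quasi-split real $K$-group in terms of Langlands parameters. We prove their theorem with one change of orthogonal basis and one count of orbits. The coefficients in the theorem are defined by a combinatorial identity of Arthur, which Mok and Peng quote. We also give a short proof of that identity, by counting commuting pairs in two ways.
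\end{abstract}

\maketitle

\section{The theorem, and what is new}

Let $G$ be a quasi-split $K$-group over $\R$ \cite{A99}, and let $\Gamma=\mathrm{Gal}(\mathbb C/\R)$. Let $Z$ be a central induced torus and $\zeta$ a unitary character of $Z(\R)$. Fix $f=f_1\times\bar f_2$, with $f_1,f_2$ in the Hecke space $\mathcal H(G(\R),\zeta)$. For a distribution $\Theta$ put
\[
[\Theta]=\Theta(f_1)\overline{\Theta(f_2)}.
\]
A linear map $w$ of finite order on a real vector space is \emph{regular} if it fixes no nonzero vector. Put $d(w)=\det(1-w)^{-1}>0$ if $w$ is regular, and $d(w)=0$ otherwise.

Each spectral integral below is over a set on which $i\fa_{G,Z}^*$ acts by twisting. It means the sum over the orbits of the integral over $i\fa_{G,Z}^*$, for one fixed Haar measure.

\subsection*{The spectral side}
Let $M$ be a Levi subgroup, with Weyl group $W(M)$. Let $\pi$ be a discrete series representation of $M(\R)$ with character $\zeta$ on $Z(\R)$. Its stabilizer in $W(M)$ is $W_\pi=W_\pi^\circ\rtimes R_\pi$. Here $W_\pi^\circ$ is the reflection group of those $w$ whose normalized intertwining operator $R(w,\pi)$ is scalar, and $R_\pi$ is the stabilizer of a chamber of $W_\pi^\circ$. Let $\Theta(\pi,w)$ be the distribution $h\mapsto\tr(R(w,\pi)I_P(\pi,h))$.

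The spectral side of the invariant local trace formula \cite{A93} is an integral over conjugacy classes of triples $\tau=(M,\pi,r)$ with $r\in R_\pi$:
\[
I^G_\disc(f)=\int |R_\pi|^{-1}\,i(\tau)\,[\Theta(\pi,r)]\,d\tau,
\qquad
i(\tau)=\frac1{|W_\pi^\circ|}\sum_{u\in W_\pi^\circ}\det(u)\,d(ur).
\]
The determinants are taken on $\fa_M/\fa_G$. The integrand vanishes outside Arthur's set $T_\disc(G,\zeta)$.

\subsection*{Parameters and endoscopic data}
Let $\Phi(G,\zeta)$ be the set of classes of bounded Langlands parameters with character $\zeta$ on $Z$. For a parameter $\phi$, let $S_\phi$ be its centralizer in $\hG$, and put $\bS_\phi=S_\phi/Z(\hG)^\Gamma$ and $\cS_\phi=\pi_0(\bS_\phi)$. The subsets $\Phi_\disc$ and $\Phi_{\text{s-disc}}$ consist of the $\phi$ for which $\bS_\phi$, respectively $\bS_\phi^\circ$, has finite centre. For semisimple $s\in\bS_\phi$, let $\bS_{\phi,s}$ be its centralizer in $\bS_\phi^\circ$. Let $\mathcal E_{\phi,\el}$ be the set of $\bS_\phi^\circ$-classes of those $s$ for which $\bS_{\phi,s}^\circ$ is semisimple.

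We represent an endoscopic datum $G'$ by a pair $(s,\cG')$. Here $s\in\hG$ is semisimple and is taken modulo $Z(\hG)^\Gamma$. Its connected centralizer in $\hG$ is $\hG'$, and $\cG'\subset{}^LG$ is a split extension of $W_\R$ by $\hG'$ that centralizes $s$. (The usual definition allows $s$ to be multiplied by $Z(\hG)$. We have used this freedom to make $s$ centralize $\cG'$.) The stabilizer of the pair in $\hG$ is $\Aut_G(G')$, and $\Out_G(G')=\Aut_G(G')/\hG'$ is finite.

The datum is elliptic if $Z(\hG')^\Gamma/Z(\hG)^\Gamma$ is finite. In that case $\fa_{G'}=\fa_G$, and we put
\[
\iota(G,G')=|\Out_G(G')|^{-1}\,|Z(\hG')^\Gamma/Z(\hG)^\Gamma|^{-1}.
\]
The $\hG$-orbits of elliptic data form the set $\mathcal E_\el(G)$.

A parameter $\phi'$ of $G'$ is a parameter with image in $\cG'$, taken up to $\hG'$-conjugacy.\footnote{If $\cG'$ is not an $L$-group, $\phi'$ is viewed as usual as a parameter of a $z$-extension $G_1'$ with prescribed central character. This changes neither the set of classes nor $\bS_{\phi'}$, because $Z(\hG_1')^\Gamma$ maps onto the connected group $(\hG_1'/\hG')^\Gamma$.} We write $h^{G'}(\phi')$ for its stable character evaluated on the Whittaker-normalized Langlands--Shelstad transfer of $h$. A pair $(\phi,s)$ determines $\cG'=\hG'\phi(W_\R)$ and $\phi'$. Let $\Theta'(\phi,s)$ be the resulting distribution $h\mapsto h'(\phi,s):=h^{G'}(\phi')$.

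\subsection*{Arthur's constants}
Let $C$ be a connected component of a complex reductive group with identity component $H$. Choose a Borel pair $(B,T)$ of $H$ and an element $\theta\in C$ normalizing it. Let $W$ be the Weyl group of $H$, acting on $\fa=X_*(T)\otimes\R$, and put
\[
i(C)=\frac1{|W|}\sum_{u\in W}\det(u)\,d(u\theta).
\]
We write $C_\sms$ for the set of semisimple elements of $C$, and $H_s$ for the centralizer of $s$ in $H$.

\begin{proposition}[{Arthur \cite[Theorem 8.1]{A90}}]\label{arthur}
There are unique numbers $\sigma(H)$, defined for connected complex reductive groups $H$ and zero unless $H$ is semisimple, with the following properties. Put $\mu(A)=\sigma(A^\circ)/|\pi_0(A)|$ for any reductive group $A$. Then
\begin{enumerate}
\item[(i)] $i(C)=\sum_{s\in C_\sms/H}\mu(H_s)$ for every $C$, with finitely many nonzero terms;
\item[(ii)] $\mu(A)=|Q|^{-1}\mu(A/Q)$ for every finite central subgroup $Q$ of $A$.
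\end{enumerate}
\end{proposition}

\begin{theorem}[{Mok--Peng \cite[Theorems 1.1, 1.2 and 8.1]{MP}}]\label{main}
We have
\begin{align}
I^G_\disc(f)&=\int_{\Phi_\disc(G,\zeta)}\ \sum_{s\in\mathcal E_{\phi,\el}}
\frac{\sigma(\bS_{\phi,s}^\circ)}{|\cS_\phi|\,|\pi_0(\bS_{\phi,s})|}\,
f_1'(\phi,s)\overline{f_2'(\phi,s)}\,d\phi, \tag{a}\\
I^G_\disc(f)&=\sum_{G'\in\mathcal E_\el(G)}\iota(G,G')\,\widehat S^{G'}_\disc(f^{G'}), \tag{b}
\end{align}
where
\[
\widehat S^{G'}_\disc(f^{G'})=\int_{\Phi_{\textup{s-disc}}(G',\zeta)}
|\cS_{\phi'}|^{-1}\sigma(\bS_{\phi'}^\circ)\,f_1^{G'}(\phi')\overline{f_2^{G'}(\phi')}\,d\phi'.
\]
Moreover, the geometric side $S^G$ of Arthur's stable local trace formula satisfies
\begin{equation}
S^G(f)=\widehat S^G_\disc(f^G). \tag{c}
\end{equation}
\end{theorem}

\subsection*{Previous work}
Arthur \cite{A03} obtained a decomposition of the form (b), with formal parameters and inexplicit coefficients. Peng \cite{P} proved the explicit formula when one of $f_1,f_2$ is cuspidal. The only proof of the general case that I know is that of Mok and Peng.

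They import the identification of the two $R$-groups from \cite{KZ,S82}, split $\cS_\phi$ over the $R$-group, and choose a bijection between triples and elements of $\cS_\phi$. They define transfer factors $\Delta(\tau,\phi^s)$ and $\Delta(\phi^s,\tau)$, first for elliptic parameters and then in general. They use adjoint and inversion relations from \cite{P}, and a compatibility of Shelstad's pairing with the characters of the $R$-group \cite[Lemma 5.3]{MP}. Finally they quote Proposition~\ref{arthur} and pass from (a) to (b) by a chain of index computations.

\subsection*{What is new}
The statements are not new. The proof is simpler in three ways.
\begin{enumerate}
\item No transfer factors for triples are constructed. We show that the $\Theta(\pi,r)$ and the $\Theta'(\phi,s)$ lying over a given $r$ are two orthogonal bases of one space (Section 3). The reason is that both families commute with parabolic induction. The argument also identifies the two $R$-groups. It needs no splitting of $\cS_\phi$, no reduction to elliptic parameters, and no prior relation between Shelstad's pairing and the intertwining operators.
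\item Formulas (a) and (b) are one weighted count of orbits, fibred in two ways (Section 4). The index computations reduce to the two equalities in \eqref{count}, one for each factor of $\iota(G,G')$.
\item Proposition~\ref{arthur}, the subject of \cite[pp.~54--67]{A90}, is proved in under two pages (Section 5). A reader who quotes it, as Mok and Peng do, can stop after Section 4.
\end{enumerate}
No result of \cite{MP} or \cite{P} is used.

The use of the correspondence $(\phi,s)\leftrightarrow(G',\phi')$ follows Arthur \cite{A90}, \cite[Chapter 4]{A13}. So does the sorting of virtual characters by the Levi subgroups from which they are induced \cite[\S2]{A93}. Our weighted count is a variant of the usual cardinality of a groupoid. As I recall it, Arthur's proof of Proposition~\ref{arthur} is also an induction through centralizers that involves a count of regular Weyl elements. For Section 5 I claim only brevity.

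\section{The results we quote}

We use three standard results, all of which are also used in \cite{MP}. They apply equally to the Levi subgroups of $G$, which are again quasi-split $K$-groups. We make no claim to simplify their proofs. In particular, Shelstad's proof of (C) relies on \cite{KZ}.

\medskip\noindent
\textbf{(A) $R$-groups} (Harish-Chandra, Knapp, Stein; see \cite[\S\S1--2]{A93}). The group $R_\pi$ is an elementary abelian $2$-group. The representation $I_P(\pi)$ is the sum of inequivalent irreducibles $\Pi_\chi$, indexed by the characters $\chi$ of $W_\pi/W_\pi^\circ$, and
\[
\Theta(\pi,w)=\sum_\chi\chi(w)\tr\Pi_\chi .
\]
Conjugate pairs $(M,\pi)$ give equivalent induced representations, and nonconjugate pairs give disjoint ones. If $L\supset M$ is a Levi subgroup and $w\in W_\pi\cap W^L(M)$, then $\Theta(\pi,w)$ is a nonzero multiple of $\Ind_L^G\Theta^L(\pi,w)$, by induction in stages.

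\medskip\noindent
\textbf{(B) Packets} (Langlands \cite{L}). The tempered dual is the disjoint union of finite packets $\Pi_\phi$. The packets of discrete parameters partition the discrete series. Each $\phi$ comes from a discrete parameter $\phi_M$ of a Levi subgroup $M$, and $(M,\phi_M)$ is unique up to conjugacy. The packet $\Pi_\phi$ consists of the constituents of the $I_P(\pi)$ with $\pi\in\Pi_{\phi_M}$. For $w\in W(M)$ we have $w\Pi_{\phi_M}=\Pi_{w\phi_M}$.

\medskip\noindent
\textbf{(C) Character identities} (Shelstad \cite{S82}, \cite{S10}, \cite[\S11]{S08}). The group $\cS_\phi$ is abelian. There is a bijection $\Pi\mapsto\langle\cdot,\Pi\rangle$ from $\Pi_\phi$ to the character group of $\cS_\phi$ such that
\[
\Theta'(\phi,s)=\sum_{\Pi\in\Pi_\phi}\langle x,\Pi\rangle\tr\Pi ,
\]
where $x$ is the image of $s$ in $\cS_\phi$. We therefore also write $\Theta'(\phi,x)$. Transfer commutes with parabolic descent: if $\phi$ comes from a parameter $\phi_L$ of a Levi subgroup $L$ and $s\in S_{\phi_L}$, then $\Theta'(\phi,s)$ is a nonzero multiple of $\Ind_L^G\Theta'(\phi_L,s)$.

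\medskip
For part (c) alone we need, as in \cite{MP}, the results that define its left side.

\medskip\noindent
\textbf{(D) The geometric side} (Arthur \cite{A93,A99,A03,A08}). The geometric side $I^G(f)$ of the local trace formula equals $I^G_\disc(f)$. The distributions $S^{G'}$ are stable, and
\[
I^G(f)=\sum_{G'\in\mathcal E_\el(G)}\iota(G,G')\widehat S^{G'}(f^{G'}).
\]

\section{Two orthogonal bases}

Fix $\phi\in\Phi(G,\zeta)$, and choose $(M,\phi_M)$ as in (B). We first recall the elementary structure of $S_\phi$. The torus $\widehat A=(Z(\widehat M)^\Gamma)^\circ$ has centralizer $S_{\phi_M}$ in $S_\phi$. It is a maximal torus of $S_\phi$, because $\phi_M$ is discrete. Its normalizer in $S_\phi$ meets every component of $S_\phi$, and maps onto the stabilizer $W_\phi\subset W(M)$ of the class of $\phi_M$. Let $W_\phi^\circ$ be the Weyl group of $S_\phi^\circ$. Since $S_{\phi_M}\cap S_\phi^\circ=\widehat A$ and $Z(\widehat M)^\Gamma=\widehat A\,Z(\hG)^\Gamma$, we get an exact sequence
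\[
1\to\cS_{\phi_M}\to\cS_\phi\to W_\phi/W_\phi^\circ\to1 .
\]
Write $W_\phi=W_\phi^\circ\rtimes R$, where $R$ is the stabilizer of a chamber. We say that $x\in\cS_\phi$ \emph{lies over} $w\in W_\phi$ if it maps to $wW_\phi^\circ$. For a Levi subgroup $L\supset M$, the same sequence for $L$ shows that the image of $S_{\phi_L}$ in $\cS_\phi$ consists of the $x$ lying over $W_\phi\cap W^L(M)$.

Recall also that the fixed space of $w\in W(M)$ in $\fa_M$ is $\fa_{L_w}$ for a Levi subgroup $L_w\supset M$. The group $W^{L_w}(M)$ is the pointwise stabilizer of this space in $W(M)$.

Declare the irreducible characters in $\Pi_\phi$ to be orthonormal. By (C), the $\Theta'(\phi,x)$ for $x\in\cS_\phi$ are orthogonal, of squared norm $|\cS_\phi|$. By (A), for fixed $\pi$ the $\Theta(\pi,r)$ for $r\in R_\pi$ are orthogonal, of squared norm $|R_\pi|$.

\begin{lemma}\label{bases}
For every $\pi\in\Pi_{\phi_M}$ we have $W_\pi=W_\phi$ and $W_\pi^\circ=W_\phi^\circ$. For every $r\in R$, the families
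\[
\{\Theta(\pi,r):\pi\in\Pi_{\phi_M}\}
\quad\text{and}\quad
\{\Theta'(\phi,x):x\text{ over }r\}
\]
are orthogonal bases of the same space.
\end{lemma}

\begin{proof}
Let $n=|\Pi_{\phi_M}|=|\cS_{\phi_M}|$. For $w\in W_\phi$, let $V_w$ be the span of the $\Theta'(\phi,x)$ with $x$ over $w$. It has dimension $n$. For $L\supset M$, induce the span of the characters in $\Pi_{\phi_L}$ to $G$. Computing the result by (A) and (B), and again by (C), gives
\begin{equation}\label{span}
\Span\{\Theta(\pi,w):\pi\in\Pi_{\phi_M},\ w\in W_\pi\cap W^L(M)\}
=\sum_{w\in W_\phi\cap W^L(M)}V_w .
\end{equation}
The lemma follows by specializing $L$.

\emph{Take $L=M$.} The characters of the $n$ representations $I_P(\pi)$ span a space of dimension $n$. So the $\pi\in\Pi_{\phi_M}$ are pairwise nonconjugate, and the $I_P(\pi)$ are pairwise disjoint. By (B), $W_\phi$ contains $W_\pi$ and permutes $\Pi_{\phi_M}$. Hence $W_\pi=W_\phi$. Let $U_w$ be the span of the orthogonal family $\{\Theta(\pi,w):\pi\in\Pi_{\phi_M}\}$. We have shown that $U_1=V_1$.

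\emph{Take $L=L_w$, for a reflection $w\in W_\phi^\circ$.} Then $W^L(M)=\{1,w\}$ and $V_w=V_1$, so $\Theta(\pi,w)\in U_1$. If $w$ were not in $W_\pi^\circ$, this nonzero vector would be orthogonal to $U_1$. Hence $W_\phi^\circ\subset W_\pi^\circ$, and $|R_\pi|\le|R|$ for all $\pi$. But
\[
\sum_\pi|R_\pi|=|\Pi_\phi|=|\cS_\phi|=n|R| .
\]
So $W_\pi^\circ=W_\phi^\circ$, and we may take $R_\pi=R$.

\emph{Take $L=L_r$, for $r\in R$.} By averaging, $r$ fixes a point of the open chamber. The group $R'=W_\phi\cap W^L(M)$ fixes the same point, so $R'\subset R$. Thus \eqref{span} is an equality of orthogonal sums
\[
\bigoplus_{r'\in R'}U_{r'}=\bigoplus_{r'\in R'}V_{r'} .
\]
The elements of $R$ are isometries of order at most $2$, so each is determined by its fixed space. Every $r'\ne r$ in $R'$ therefore has a strictly larger fixed space than $r$. By induction on the codimension of the fixed space, $U_{r'}=V_{r'}$ for all these $r'$. Taking orthogonal complements gives $U_r=V_r$.
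\end{proof}

By (B) and the lemma, the classes of triples with parameter $\phi$ are the orbits of $W_\phi$ on $\Pi_{\phi_M}\times R$. This action is trivial, since $W_\pi=W_\phi$ and $R$ is abelian. The contribution of $\phi$ to $I^G_\disc(f)$ is therefore
\[
I_\phi=\sum_{r\in R}\ \sum_{\pi\in\Pi_{\phi_M}}i(M,\pi,r)\,\frac{[\Theta(\pi,r)]}{|R|}.
\]
Regard an element $x$ over $r$ as a component of $\bS_\phi$. Then $i(M,\pi,r)=i(x)$, because both are the mean of $\det(u)d(ur)$ over $u\in W_\phi^\circ$. The sum $\sum_b[b]/\|b\|^2$ has the same value for all orthogonal bases $\{b\}$ of a given space. So the lemma gives
\begin{equation}\label{parseval}
I_\phi=\frac1{|\cS_\phi|}\sum_{x\in\cS_\phi}i(x)\,[\Theta'(\phi,x)].
\end{equation}

\section{Counting orbits: proof of Theorem \ref{main}}

Let an algebraic group $A$ act on a set $X$ with reductive stabilizers $A_x$. Assume that $\mu(A_x)\neq0$ for only finitely many orbits. Given an invariant function $F$ on $X$, which we omit from the notation, put
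\[
m(X,A)=\sum_{x\in X/A}\mu(A_x)F(x).
\]
This count obeys three rules.
\begin{enumerate}
\item[(R1)] If $X\to Y$ is equivariant, with fibres $X_y$, then $m(X,A)=\sum_{y\in Y/A}m(X_y,A_y)$.
\item[(R2)] If $A'\subset A$ is closed, normal and of finite index, then $m(X,A)=[A:A']^{-1}m(X,A')$.
\item[(R3)] Let $Q$ be a closed central subgroup acting trivially on $X$. Then $m(X,A)=|Q|^{-1}m(X,A/Q)$ if $Q$ is finite, and $m(X,A)=0$ otherwise.
\end{enumerate}
Rule (R1) only regroups the terms. For (R2), the orbit $Ax$ splits into $[A:A'A_x]$ orbits of $A'$, and each has weight $\mu(A'_x)=[A'A_x:A']\,\mu(A_x)$. Rule (R3) is Proposition~\ref{arthur}(ii), together with the vanishing of $\sigma$ on groups that are not semisimple.

Now let $X$ be the set of pairs $(\varphi,s)$, where $\varphi$ is a homomorphism in the class $\phi$ and $s\in\bS_\varphi$ is semisimple. Let $A=\hG/Z(\hG)^\Gamma$ and $F(\varphi,s)=[\Theta'(\varphi,s)]$. Insert Proposition~\ref{arthur}(i) into \eqref{parseval}. Then apply (R2), and (R1) for the map $(\varphi,s)\mapsto\varphi$. This gives
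\begin{equation}\label{first}
I_\phi=|\cS_\phi|^{-1}\,m\big((\bS_\phi)_\sms,\bS_\phi^\circ\big)
=m\big((\bS_\phi)_\sms,\bS_\phi\big)=m(X,A).
\end{equation}
The second expression is the integrand of (a).

Next apply (R1) to the map $(\varphi,s)\mapsto(s,\cG')$ from $X$ to endoscopic data. The fibre $X'$ over $G'$ is the set of $\varphi$ in the class $\phi$ with image in $\cG'$. If $G'$ is elliptic, (R2) and (R3) give
\begin{equation}\label{count}
\begin{aligned}
m\big(X',\Aut_G(G')/Z(\hG)^\Gamma\big)
&=|\Out_G(G')|^{-1}\,m\big(X',\hG'/Z(\hG)^\Gamma\big)\\
&=\iota(G,G')\,m\big(X',\hG'/Z(\hG')^\Gamma\big).
\end{aligned}
\end{equation}
If $G'$ is not elliptic, the same rules give $0$. In the last count, the orbits are the parameters $\phi'$ of $G'$ that map to $\phi$, and the stabilizers are the groups $\bS_{\phi'}$. Hence
\begin{equation}\label{second}
I_\phi=\sum_{G'\in\mathcal E_\el(G)}\iota(G,G')\sum_{\phi'\mapsto\phi}
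\mu(\bS_{\phi'})\,f_1^{G'}(\phi')\overline{f_2^{G'}(\phi')}.
\end{equation}
Here $\mu(\bS_{\phi'})=|\cS_{\phi'}|^{-1}\sigma(\bS_{\phi'}^\circ)$, which vanishes unless $\phi'\in\Phi_{\text{s-disc}}(G',\zeta)$.

It remains to integrate over $\phi$. The group $i\fa_{G,Z}^*$ acts freely on $\Phi(G,\zeta)$, because it translates the central character on $A_G(\R)^\circ$. The maps $\tau\mapsto\phi$ and $\phi'\mapsto\phi$ are equivariant. So an integral over $\tau$ or $\phi'$ is the integral over $\phi$ of the sum over the fibre. Thus \eqref{first} gives (a), and \eqref{second} gives (b).

These integrals converge absolutely. Indeed, all terms vanish if $\phi\notin\Phi_\disc(G,\zeta)$, since $\bS_\phi$ then has a nontrivial central torus. If $\phi\in\Phi_\disc(G,\zeta)$, the fixed space of $W_\phi$ is $\fa_G$, so the central character of $\pi$ on $A_M(\R)^\circ$ has differential in $i\fa_G^*$. Up to unramified twist, only finitely many discrete series of $M(\R)$ contain a given type of its maximal compact subgroup (Harish-Chandra). As $f_1$ is a Hecke function, only finitely many orbits of $\phi$ contribute. On each orbit every term is a Schwartz function.

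Finally, (b) and (D) give
\[
\sum_{G'\in\mathcal E_\el(G)}\iota(G,G')\big(\widehat S^{G'}(f^{G'})-\widehat S^{G'}_\disc(f^{G'})\big)=0 .
\]
By induction on the dimension of the derived group, the terms with $G'\ne G$ vanish. The remaining term gives (c). \qed

\section{Proof of Proposition \ref{arthur}}

This section uses nothing from Sections 2--4 except the formal rules (R1) and (R2). Let $C,H,T,\theta,W,\fa$ be as in Section 1. Then $N_C(T)/T=W\theta$.

\subsection*{Semisimple classes}
We use the following standard facts \cite[\S\S7--8]{St}, \cite[\S\S1.1, 3.2]{KS}.
\begin{itemize}
\item Centralizers of semisimple elements are reductive, and $T\theta\subset C_\sms$.
\item The torus $T_1=(T^\theta)^\circ$ is maximal in $H_s$ for every $s\in T\theta$, and $N_H(T_1)/T=W^\theta$.
\item Let $Y$ be the set of $T$-conjugacy classes in $T\theta$. The natural map $Y/W^\theta\to C_\sms/H$ is a bijection.
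\end{itemize}
The set $Y$ is a torsor under the torus $T/(1-\theta)T$, whose real cocharacter space we identify with $\fa^\theta$.

If $s\in T\theta$ has class $y$, then $N_{H_s}(T_1)$ maps onto the stabilizer $W^\theta_y$. Indeed, $nsn^{-1}=tst^{-1}$ with $t\in T$ implies $t^{-1}n\in H_s$. So the largest subtorus of $T_1$ fixed by $W^\theta_y$ is central in $H_s$. A subgroup of $W^\theta$ with no nonzero fixed vector in $\fa^\theta$ has finitely many fixed points in $Y$. Therefore
\begin{equation}\label{finite}
H_s\text{ has finite centre for only finitely many }s\in C_\sms/H .
\end{equation}

\subsection*{Removing the signs}
Let $j(C)$ be the mean of $d$ over $W\theta$. We define numbers $\nu(A)=\nu(A^\circ)/|\pi_0(A)|$ by induction on the dimension. For connected $H$, put $\nu(H)=0$ if $H$ is not semisimple. Otherwise define $\nu(H)$ by
\begin{equation}\label{def}
j(H)=\sum_{t\in H_\sms/H}\nu(H_t).
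\end{equation}
This is possible because the central $t$ contribute $|Z(H)|\nu(H)$, the other $H_t$ have smaller dimension, and the sum is finite by \eqref{finite}. Put $\sigma(H)=(-1)^{\rk H}\nu(H)$.

If $u\theta$ is regular, then $\det(u\theta)=(-1)^{\dim\fa}$. Also $\det\theta=(-1)^{\dim\fa-\dim\fa^\theta}$. Hence $\det u=(-1)^{\dim\fa^\theta}=(-1)^{\rk H_s}$ for every $s\in C_\sms$. So assertion (i) is equivalent to
\begin{equation}\label{goal}
j(C)=E(C),\qquad\text{where}\quad E(C)=\sum_{s\in C_\sms/H}\nu(H_s).
\end{equation}
In particular (i) forces \eqref{def}, which proves uniqueness.

From now on we form $m(X,A)$ with the weight $\nu$ and with $F=1$. Rules (R1) and (R2) hold with the same proofs. For a finite union $D$ of components, let $j(D)$ and $E(D)$ be the means of $j$ and $E$ over those components, or $0$ if $D$ is empty. If $D$ is a coset of a possibly disconnected group $A$, then $E(D)=m(D_\sms,A)$ by (R2).

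\begin{lemma}\label{prop}
The proportion $p$ of regular elements in $W\theta$, acting on $\fa$, equals the proportion $p'$ of regular elements in $W^\theta$, acting on $\fa^\theta$.
\end{lemma}

\begin{proof}
A $W$-orbit in $\fa$ has a unique dominant point, so it is $\theta$-stable if and only if it meets $\fa^\theta$. It then meets $\fa^\theta$ in a single $W^\theta$-orbit. To see this, let $v\in\fa^\theta$, and let $\rho^\vee$ be the half-sum of the positive coroots. The unique element of $W$ that makes $v+\epsilon\rho^\vee$ dominant for small $\epsilon>0$ commutes with $\theta$, and it makes $v$ dominant.

This gives an identity of indicator functions on $\fa$:
\[
\sum_{w\in W\theta}\mathbf 1_{\fa^w}
=\frac1{|W^\theta|}\sum_{u\in W^\theta}\sum_{g\in W}\mathbf 1_{g(\fa^\theta\cap\fa^u)} .
\]
Indeed, the right side takes the value $|W_v|\sum_{v'\in Wv\cap\fa^\theta}|W^\theta_{v'}|/|W^\theta|$ at $v$. So both sides equal $|W_v|$ if $Wv$ is $\theta$-stable, and $0$ otherwise.

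Indicator functions of distinct subspaces are linearly independent, as one sees by evaluating a relation at a general point of a maximal subspace in it. Comparing the coefficients of $\mathbf 1_{\{0\}}$ gives $|W|p=|W|p'$.
\end{proof}

\subsection*{Proof of (i)}
We prove \eqref{goal} by induction on $\dim H$. If $Z(H)^\theta$ is infinite, both sides vanish, so assume it is finite. If some $c\in C$ centralizes $H$, then $h\mapsto hc$ identifies $H$ with $C$, and \eqref{goal} is the definition \eqref{def}. We may therefore assume that $\dim H_s<\dim H$ for every $s\in C$.

Let $\mathcal P$ be the set of commuting pairs $(s,t)\in C_\sms\times H_\sms$. If $(s,t)$ has nonzero weight, then $H_s$ has finite centre. So \eqref{finite}, applied to $C$ and to the components of $H_s$, shows that only finitely many $H$-orbits in $\mathcal P$ have nonzero weight. Let $C_t$ be the centralizer of $t$ in $C$; it is empty or a coset of $H_t$. Applying (R1) to the two projections gives
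\[
\sum_{s\in C_\sms/H}E(H_s)=m(\mathcal P,H)=\sum_{t\in T/W}E(C_t).
\]
By induction we may replace $E$ by $j$ in every term, except those on the right with $t$ central. For central $t$, the set $C_t$ equals $C$ if $t\in Z(H)^\theta$ and is empty otherwise. Hence
\begin{equation}\label{pairs}
\sum_{s\in C_\sms/H}j(H_s)=\sum_{t\in T/W}j(C_t)+|Z(H)^\theta|\,\big(E(C)-j(C)\big).
\end{equation}

A regular $w\in W\theta$ has exactly $1/d(w)$ fixed points in $T$, because $1-w$ is an isogeny of that degree. Therefore
\[
\sum_{t\in T/W}j(C_t)
=\sum_{t\in T/W}\frac1{|W_t|}\sum_{\substack{w\in W\theta\\ wt=t}}d(w)
=\frac1{|W|}\sum_{\substack{w\in W\theta\\ \text{regular}}}|T^w|\,d(w)=p .
\]
For the same reason, an element $u\in W^\theta$ that is regular on $\fa^\theta$ has exactly $1/d(u)$ fixed points in the torsor $Y$, with $d$ now computed on $\fa^\theta$. Since $j(H_s)$ is the mean of $d$ over $W^\theta_y$,
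\[
\sum_{s\in C_\sms/H}j(H_s)
=\sum_{y\in Y/W^\theta}\frac1{|W^\theta_y|}\sum_{u\in W^\theta_y}d(u)
=\frac1{|W^\theta|}\sum_{\substack{u\in W^\theta\\ \text{regular}}}|Y^u|\,d(u)=p' .
\]
Lemma~\ref{prop} and \eqref{pairs} now give $E(C)=j(C)$.

\subsection*{Proof of (ii)}
We show that $\nu(A/Q)=|Q|\,\nu(A)$ by induction on $\dim A$. Since $|\pi_0(A)|=[Q:Q\cap A^\circ]\,|\pi_0(A/Q)|$, we may assume that $A=H$ is connected. We may also assume that $H$ is semisimple, since otherwise both sides vanish.

Put $\overline H=H/Q$. The map $H_\sms\to\overline H_\sms$ is $\overline H$-equivariant, and its fibres have $|Q|$ elements. By (R2), the fibre over $\bar t$ contributes $|Q|\,\nu(\overline H_{\bar t})$ to $m(H_\sms,\overline H)$. Clearly $j(\overline H)=j(H)$. So (R1) and \eqref{def} give
\[
\sum_{t\in H_\sms/H}\nu(H_t/Q)=m(H_\sms,\overline H)=|Q|\,j(\overline H)
=\sum_{t\in H_\sms/H}|Q|\,\nu(H_t).
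\]
The terms with $t$ noncentral agree by induction. The remaining terms give $\nu(H/Q)=|Q|\,\nu(H)$. \qed

\begin{thebibliography}{A00}

\bibitem[A90]{A90} J. Arthur, \emph{Unipotent automorphic representations: global motivation}, in Automorphic Forms, Shimura Varieties, and $L$-functions, Vol.~I, Academic Press, 1990, 1--75.

\bibitem[A93]{A93} J. Arthur, \emph{On elliptic tempered characters}, Acta Math. 171 (1993), 73--138.

\bibitem[A99]{A99} J. Arthur, \emph{On the transfer of distributions: weighted orbital integrals}, Duke Math. J. 99 (1999), 209--283.

\bibitem[A03]{A03} J. Arthur, \emph{A stable trace formula III. Proof of the main theorems}, Ann. of Math. 158 (2003), 769--873.

\bibitem[A08]{A08} J. Arthur, \emph{Parabolic transfer for real groups}, J. Amer. Math. Soc. 21 (2008), 171--234.

\bibitem[A13]{A13} J. Arthur, \emph{The Endoscopic Classification of Representations: Orthogonal and Symplectic Groups}, AMS Colloquium Publications 61, 2013.

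\bibitem[KZ]{KZ} A. Knapp and G. Zuckerman, \emph{Classification of irreducible tempered representations of semisimple groups}, Ann. of Math. 116 (1982), 389--501.

\bibitem[KS]{KS} R. Kottwitz and D. Shelstad, \emph{Foundations of twisted endoscopy}, Ast\'erisque 255 (1999).

\bibitem[L]{L} R. Langlands, \emph{On the classification of irreducible representations of real algebraic groups}, in Representation Theory and Harmonic Analysis on Semisimple Lie Groups, Math. Surveys Monogr. 31, AMS, 1989, 101--170.

\bibitem[MP]{MP} C. P. Mok and Z. Peng, \emph{The spectral side of stable local trace formula for real groups}, arXiv:1708.09241.

\bibitem[P]{P} Z. Peng, \emph{Multiplicity formula and stable trace formula}, arXiv:1608.00055.

\bibitem[S82]{S82} D. Shelstad, \emph{$L$-indistinguishability for real groups}, Math. Ann. 259 (1982), 385--430.

\bibitem[S08]{S08} D. Shelstad, \emph{Tempered endoscopy for real groups III: inversion of transfer and $L$-packet structure}, Represent. Theory 12 (2008), 369--402.

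\bibitem[S10]{S10} D. Shelstad, \emph{Tempered endoscopy for real groups II: spectral transfer factors}, in Automorphic Forms and the Langlands Program, Adv. Lect. Math. 9, International Press, 2010, 236--276.

\bibitem[St]{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\end{thebibliography}

\end{document}
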